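# Splitting algebras and factoring Ore polynomials over global function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Las Vegas algorithm that computes an explicit Wedderburn–Artin decomposition of any finite-dimensional algebra over any global function field. On an input of length $N$ in characteristic $p$, its expected running time is $\sqrt p\,N^{O(1)}$. The field is part of the input, with no restriction on its genus or on the degree or index of the algebra. The factor $\sqrt p$ comes only from counting points on curves. As a consequence, we factor arbitrary Ore polynomials over $\mathbb F_q(t)$ and over every global function field.

## 1. Introduction

Giesbrecht and Zhang [GZ] proposed an algorithm for factoring in $\mathbb F_q(t)[X;\sigma,\delta]$. Gómez-Torrecillas, Lobillo and Navarro [GLN] showed that it is incomplete. The missing step is to find zero divisors in a simple algebra whose centre is an arbitrary finite extension of $\mathbb F_q(t)$, and they left this open. It is also the missing step in computing the structure of algebras over function fields, where it is called the *explicit isomorphism problem*.

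### Previous results

The strongest results we know of are the following.

* Ivanyos, Rónyai and Szántó [IRS] compute the radical and the simple components of an $\mathbb F_q(t)$-algebra in polynomial time. They do not decompose the simple components.
* Ivanyos, Kutas and Rónyai [IKR] split algebras isomorphic to $\mathrm{Mat}_n(\mathbb F_q(t))$ in polynomial time. Their method relies on genus zero, and they leave finite extensions of $\mathbb F_q(t)$ open.
* Gómez-Torrecillas, Kutas, Lobillo and Navarro [GKLN, Theorem 18] treat central simple $\mathbb F_q(t)$-algebras that have degree prime to $q$ and split at a rational place.
* Quaternion algebras over quadratic extensions of $\mathbb F_q(t)$ are treated in [IKR2, CKMZ].
* Pagès [Pa] solves the $p$-Riccati equation over any global function field in time polynomial in the input and linear in $p$. This handles the particular algebras of degree $p$ that arise from differential operators.
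* Kutas and Montessinos [KM] reduce the split case over number fields to computing $S$-unit groups. Under GRH this gives a polynomial-time quantum algorithm.

To our knowledge, no classical polynomial-time algorithm was known for a general centre, even for $q=2$.

### Results

Let $q$ be a power of the prime $p$. Algebras and field extensions are given by structure constants, rational functions are written densely, and $N$ denotes the input length. A Las Vegas algorithm is always correct, and its running time is measured in expectation.

**Theorem A.** *Let $A$ be a finite-dimensional unital algebra over $\mathbb F_q(t)$. One can compute division algebras $\Delta_i$ and an explicit isomorphism*
$$A/\operatorname{rad}A\;\cong\;\prod_i \mathrm{Mat}_{m_i}(\Delta_i)$$
*in Las Vegas time $N^{O(1)}$, given an oracle for class numbers of global function fields. Without an oracle, this can be done in Las Vegas time $\sqrt p\,N^{O(1)}$, or in bounded-error quantum polynomial time. The output has length $N^{O(1)}$.*

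Algebras over finite extensions of $\mathbb F_q(t)$ are included, by restriction of scalars. The classical algorithm runs in polynomial time in every fixed characteristic, and more generally whenever $p\le N^{O(1)}$.

**Theorem B.** *Let $F$ be a finite extension of $\mathbb F_q(t)$. Let $\sigma$ be an automorphism of $F$ and $\delta$ a $\sigma$-derivation, both $\mathbb F_q$-linear and given on generators. Put $\mu=p$ if $\sigma=\mathrm{id}$ and $\delta\ne0$, and let $\mu$ be the (finite) order of $\sigma$ otherwise. Given a monic nonconstant $f\in F[X;\sigma,\delta]$, one can compute in Las Vegas time $\sqrt p\,(N\mu)^{O(1)}$:*

1. *a factorization of $f$ into irreducibles;*
2. *an expression of $f$ as the least common left multiple of indecomposable polynomials whose degrees add up to $\deg f$.*

Taking $q=p$ covers every pair $(\sigma,\delta)$ on every global function field. The differential case overlaps with [Pa]; the main new case is $\sigma\neq\mathrm{id}$. Proposition 11 shows that the dependence on $\mu$ cannot be removed.

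For large $p$ we do not obtain a classical bound polynomial in $\log p$. By Theorem A, such a bound would follow from polynomial-time point counting on curves.

### Method

As in [KM], splitting an algebra amounts to solving an equation $\partial b=c$ in an Amitsur complex. The usual approach [Si, KM] solves it in a group of $S$-units. Computing that group involves discrete logarithms in class groups.

We avoid these. The cohomology of the complex is killed by the degree $n$, through an explicit homotopy. We use the homotopy to confine the problem to the $n$-primary part of one finite group, and also to keep the solution small. Once the *order* of a class group is known, linear algebra in its $n$-primary part is feasible. Algebras of arbitrary index are then reduced to split algebras over a larger field.

## 2. Computational conventions

A *function field* $F$ is a finite separable extension of $\mathbb F_q(t)$. Its class number is $h(F)=|\mathrm{Pic}^0(F)|$. Degrees of divisors are taken over $\mathbb F_q$ unless stated otherwise. The *height* of $\sum a_PP$ is $\sum|a_P|\deg P$. For a product of function fields, $\mathrm{Div}$, $\mathrm{Pic}$ and $\mathrm{Pic}^0$ are the products of the corresponding groups.

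An object is *small* if its length is polynomial in the input length. For a divisor we require the height to be polynomial. *Efficiently* means in Las Vegas polynomial time with an oracle for $h$. A group element is *$n$-primary* if its order divides a power of $n$.

We use the following standard Las Vegas polynomial-time algorithms.

**(T1)** Linear algebra over $\mathbb Z$ and over function fields; factorization of polynomials over finite fields and function fields; primitive elements of separable extensions; the radical and simple components of an $\mathbb F_q(t)$-algebra [Le, IRS].

**(T2)** In a function field: the genus and exact constant field, decomposition of places, valuations and residue maps, weak approximation, divisors of functions, and bases of Riemann–Roch spaces $\mathcal L(D)$ [He, EH]. The cost is polynomial in the length of the data and the heights of the divisors.

In particular, the genus is small, and we can test whether a small divisor is principal and find a generator. Moreover, *a function with a small divisor is small*, because it is an $\mathbb F_q$-linear combination of a computed basis of a Riemann–Roch space.

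**(T3)** Generators of, and discrete logarithms in, the $n$-primary part of $k^\times$ for a finite field $k$. By the Pohlig–Hellman method, this takes time $(n\log|k|)^{O(1)}$.

**Change of variable.** Let $F/\mathbb F_q(t)$ be any finite extension and let $s\in F$ be nonconstant. The minimal polynomial of $s$ gives an irreducible relation $H(s,t)=0$, which presents $\mathbb F_q(s,t)$ over $\mathbb F_q(s)$. Linear algebra presents $F$ over $\mathbb F_q(s,t)$. So we can present $F$ over $\mathbb F_q(s)$ in polynomial time.

Among $t$ and the basis elements of $F$, some element $s$ is not a $p$-th power. For this element $F/\mathbb F_q(s)$ is separable, which the trace form detects. Thus inseparable extensions cause no difficulty.

**Lemma 1.** *The class number of a function field can be computed in Las Vegas time $\sqrt p\,N^{O(1)}$, and in quantum polynomial time.*

*Proof.* For the quantum statement see [Ke, EH]. For the classical one we follow a remark in [Ha, §1].

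Let $k$ be the exact constant field, and write $F=k(t,y)$ with $y\ne0$. The irreducible relation between $t$ and $y$ defines a curve $U\subset\mathbb G_m^2$ of small degree $d$. Harvey [Ha, Theorem 1.3] computes its zeta function in time $\sqrt p\,(d\log|k|)^{O(1)}$.

The zeta functions of $U$ and of $F$ differ by finitely many factors $(1-T^j)^{\pm1}$. The numerator $P(T)$ of the zeta function of $F$ has all its roots of absolute value $|k|^{-1/2}$. So we obtain $P$ by deleting the cyclotomic factors from the numerator for $U$ and normalizing to $P(0)=1$. Then $h(F)=P(1)$. ∎

**Lemma 2.** *Let $D=\sum a_iD_i$, where the $D_i$ are small divisors of $F$ and the integers $a_i$ are given in binary. If $|\deg D|$ is polynomially bounded, then a small divisor equivalent to $D$ can be computed efficiently.*

*Proof.* First let $E$ be a small divisor. Let $E_\infty$ be the least nonnegative multiple of the pole divisor of $t$ such that $E+E_\infty$ has degree at least the genus, measured over the exact constant field. Choose $0\ne f\in\mathcal L(E+E_\infty)$. Then $E+\operatorname{div}f$ is an effective divisor minus $E_\infty$. Its height is bounded by a polynomial in $|\deg E|$ and the length of $F$, independently of the height of $E$. Call this step *reduction*.

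Now put $E_j=\sum\lfloor a_i/2^j\rfloor D_i$. Then $|\deg E_j|\le|\deg D|+\sum|\deg D_i|$, and $E_j-2E_{j+1}$ is a sum of some of the $D_i$. Compute representatives of the $E_j$ for decreasing $j$, reducing at each step. ∎

## 3. Linear algebra in the $n$-primary part of a class group

Couveignes [Co] and Bruin [Br] use the zeta function and pairings to compute with prime-to-$p$ torsion in Jacobians. We need whole Sylow subgroups, including the one at $p$, and we give a direct treatment. It uses power residue characters, as in Adleman [Ad], and logarithmic differentials, as in Rück [Rü].

Let $F$ have exact constant field $k$ and genus $g$, and put $m=[F:k(t)]$. Let $r_0$ be least with $|k|^{r_0/2}\ge16(g+m)$. A *random place* of $F$ is drawn as follows:

1. Choose $r\in\{r_0,r_0+1\}$ uniformly.
2. Choose $\tau$ uniformly in the extension of $k$ of degree $r$.
3. Choose uniformly a place of $F$ above the place of $k(t)$ defined by $\tau$.

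The resulting place has degree at most $m(r_0+1)$ over $k$.

**Lemma 3.** *Let $F'/F$ be an unramified cyclic extension of prime degree $\ell$. A random place is inert in $F'$ with probability at least $1/(8m^2)$.*

*Proof.* With probability at least $1/2$ we have $\ell\nmid r$. Fix such an $r$ and put $Q=|k|^r$. By Weil's bound, the curve of $F$ has at least $Q+1-2g\sqrt Q-m$ points over $\mathbb F_Q$ at which $t$ is finite.

If $F'$ is a constant field extension, all these points lie on inert places, since the degrees of those places divide $r$. Otherwise $F'$ has constant field $k$ and genus $\ell(g-1)+1\le\ell g$. A point on a split place has $\ell$ preimages over $\mathbb F_Q$, so there are at most $(Q+1)/\ell+2g\sqrt Q$ such points.

In either case, at least $Q/2-4g\sqrt Q-m\ge Q/4$ of our points lie on inert places. They have at least $Q/(4m)$ distinct $t$-coordinates. For each such coordinate, step 3 succeeds with probability at least $1/m$. ∎

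In the next two statements, the running time may depend polynomially on $n$.

**Proposition 4.** *Let $D_1,\dots,D_r$ be small divisors on a product of function fields, with $n$-primary classes. One can efficiently compute the lattice*
$$\{a\in\mathbb Z^r:\textstyle\sum a_iD_i\text{ is principal}\}.$$

*Proof.* By intersecting lattices, we may assume there is a single field $F$.

Suppose first that all the classes are killed by a prime $\ell\mid n$. Compute $f_i$ with $\operatorname{div}f_i=\ell D_i$. Then
$$\textstyle\sum a_iD_i\text{ is principal}\iff\prod f_i^{a_i}\in k^\times F^{\times\ell}.$$

*Case $\ell=p$.* Since $k$ is perfect and the kernel of $d$ is $F^p$, the condition says that $\sum a_i\,df_i/f_i=0$. This is a linear system over $\mathbb F_p$.

*Case $\ell\ne p$.* Constant field extensions do not affect whether a divisor is principal. So we may assume that $k$ contains the group $\boldsymbol\mu_\ell$ of $\ell$-th roots of unity. Choose $f_0\in k^\times\setminus k^{\times\ell}$. For $a\in\mathbb F_\ell^{r+1}$, put $f^a=\prod_{i=0}^rf_i^{a_i}$, with exponents in $[0,\ell)$. It suffices to compute
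$$V=\{a: f^a\in F^{\times\ell}\}$$
and project away the coordinate $a_0$.

A place $P$ with uniformizer $\pi$ and residue field $k_P$ defines a homomorphism
$$\chi_P(a)=\bigl(f^a\pi^{-v_P(f^a)}\bmod P\bigr)^{(|k_P|-1)/\ell}\in\boldsymbol\mu_\ell ,$$
which is trivial on $V$. If $a\notin V$, then $F(\sqrt[\ell]{f^a})$ is an unramified cyclic extension of degree $\ell$. In that case $\chi_P(a)\ne1$ exactly when $P$ is inert in this extension.

Start with $V'=\mathbb F_\ell^{r+1}$. Test whether each basis vector $a$ of $V'$ lies in $V$, by factoring $T^\ell-f^a$. If all do, then $V'=V$. Otherwise replace $V'$ by $V'\cap\ker\chi_P$ for a random place $P$, and repeat. By Lemma 3, the expected number of places drawn is at most $8m^2(r+1)$.

*General case.* For a positive integer $e$, let $\Lambda(e)$ be the lattice of all $a$ such that $e\sum a_iD_i$ is principal. If $e$ is the $n$-primary part of $h(F)$, then $\Lambda(e)=\mathbb Z^r$.

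Suppose we have a basis of $\Lambda(e)$, and let $\ell$ be a prime dividing $e$. For each basis vector $a$, the class of $(e/\ell)\sum a_iD_i$ is killed by $\ell$, and Lemma 2 gives a small representative of it. The relations among these classes determine $\Lambda(e/\ell)$.

After at most $\log_2h(F)$ steps we reach $\Lambda(1)$. Every lattice that occurs contains $h(F)\mathbb Z^r$, so its Hermite basis is small. ∎

**Corollary 5.** *One can efficiently find places of $F$, of small total degree, that generate a subgroup of $\mathrm{Pic}(F)$ of finite index prime to $n$.*

*Proof.* One random place generates a subgroup of index at most $h(F)m(r_0+1)$. Any proper subgroup of finite index lies in a subgroup of prime index. By class field theory, the places whose classes lie in the latter are exactly those that split in a certain unramified cyclic extension of prime degree.

By Lemma 3, each further random place therefore enlarges a proper subgroup with probability at least $1/(8m^2)$. By Markov's inequality, a batch of
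$$\bigl\lceil 2+16m^2\log_2\bigl(h(F)m(r_0+1)\bigr)\bigr\rceil$$
random places generates $\mathrm{Pic}(F)$ with probability at least $1/2$.

We can test a batch. The subgroup $H$ that it generates has index prime to $n$ exactly when two conditions hold:

* the gcd of the degrees of the places, taken over $k$, is prime to $n$;
* $H$ contains the $n$-primary part of $\mathrm{Pic}^0(F)$.

For the second condition, take a basis of the degree-zero combinations of the places and multiply it by the prime-to-$n$ part of $h(F)$. Lemma 2 and Proposition 4 give the order of the group generated by the resulting classes. Compare this order with the $n$-primary part of $h(F)$.

Draw batches until one passes. ∎

## 4. Trivializing a cocycle

Let $L/K$ be a separable extension of function fields of degree $n$. Put $L_i=L^{\otimes_K(i+1)}$, which is a product of function fields. Let $k_i\subset L_i$ be the product of their exact constant fields. Thus $k_i^\times$ is the kernel of $\operatorname{div}$ on $L_i^\times$. Only $L_0,L_1,L_2$ occur in computations.

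For $0\le j\le i+1$, let $d_j:L_i\to L_{i+1}$ insert $1$ in position $j$. The *Amitsur differential* is
$$\partial x=\prod_j d_j(x)^{(-1)^j}\qquad(x\in L_i^\times),$$
and it satisfies $\partial\partial x=1$.

Let $\eta:L_{i+1}^\times\to L_i^\times$ be the norm along $d_0$. Then $\eta d_0(x)=x^n$. Since norms commute with base change, $\eta d_j=d_{j-1}\eta$ for $j\ge1$. In additive notation, this gives
$$\eta\partial+\partial\eta=n\qquad\text{on }L_i^\times,\ i\ge1.\tag{1}$$

For a place $v$ of $K$, the divisors of $L_i$ supported above $v$ form the group $\mathrm{Div}_v(L_i)=L_i^\times/\mathcal O_{i,v}^\times$. Here $\mathcal O_{i,v}$ is the integral closure in $L_i$ of the valuation ring of $v$. The maps $d_j$ and $\eta$ preserve these unit groups, and they induce the usual pullback and pushforward of divisors. Hence $\partial$ and $\eta$ act on divisors, commute with $\operatorname{div}$, and satisfy (1) there too. Their matrices on $\mathrm{Div}_v$ are computable by (T2).

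The following theorem is the core of the paper.

**Theorem 6.** *Given $c\in L_2^\times$ with $\partial c=1$, one can efficiently decide whether $c=\partial b$ for some $b\in L_1^\times$. If so, one can efficiently find a small such $b$.*

### 4.1 A finite group

**Lemma 7.** *Let $B\in\mathrm{Div}(L_1)$ and $z\in L_2^\times$ satisfy $\partial B=\operatorname{div}z$.*

*(a) The divisor $B$ has degree zero on every factor of $L_1$.*

*(b) Suppose that $z$ is small, that the support of $B$ has small total degree, and that the coefficients of $B$ are given in binary. Then one can efficiently compute a small divisor in $B+\operatorname{div}(\partial L^\times)$.*

*Proof.* By (1),
$$nB=\partial\eta B+\operatorname{div}(\eta z).\tag{2}$$
The two embeddings of $L$ into a factor $F$ of $L_1$ have the same degree $[F:K]/n$. So $\partial E$ has degree zero on $F$ for every $E\in\mathrm{Div}(L)$. This proves (a), and it follows that $\deg\eta B=0$.

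For (b), write $\eta B=nE+E_0$, where the coefficients of $E_0$ lie in $[0,n)$. Then $E_0$ is small. By (2),
$$n(B-\partial E)=\partial E_0+\operatorname{div}(\eta z),$$
so $B-\partial E$ is small. Also $\deg E=-(\deg E_0)/n$ is polynomially bounded, so Lemma 2 gives a small divisor $E'$ equivalent to $E$. Return $B-\partial E+\partial E'$. ∎

Define
$$G=\frac{\{(D,z)\in\mathrm{Div}(L_1)\times L_2^\times:\ \partial D=\operatorname{div}z\}}{\{(\operatorname{div}b,\partial b):\ b\in L_1^\times\}},$$
and write $[D,z]$ for the class of a pair. By Lemma 7(a), there is an exact sequence
$$0\to k_2^\times/\partial k_1^\times\to G\to\mathrm{Pic}^0(L_1).\tag{3}$$
So $G$ is finite, and its order divides $|k_2^\times|\cdot|\mathrm{Pic}^0(L_1)|$. The replacement in Lemma 7(b) does not change $[B,z]$, because $\partial\partial x=1$.

We can compute in $G$. Given a pair $(D,z)$ with $D$ small, reduce $D$ to $D+\operatorname{div}b$ as in Lemma 2, and replace $z$ by $z\,\partial b$. The height of the first component is then bounded by a fixed polynomial. The length of the second component is also bounded by a fixed polynomial, because its divisor is $\partial$ of the first. Thus doubling and adding evaluates linear combinations with binary coefficients, with no growth in size.

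**Lemma 8.** *The lattice of relations among given $n$-primary elements of $G$, represented by small pairs, can be computed efficiently.*

*Proof.* By Proposition 4, compute a basis of the relations among the images of the elements in $\mathrm{Pic}^0(L_1)$. Evaluate each basis relation in $G$. The result is a small pair $(D,z)$ with $D$ principal. Find $b$ with $D=\operatorname{div}b$. Then the class of the pair is represented by $z/\partial b\in k_2^\times$.

By (3), it remains to find the relations among finitely many $n$-primary elements of $k_2^\times/\partial k_1^\times$. The $n$-primary part of this group is the cokernel of $\partial$ on the $n$-primary parts of $k_1^\times$ and $k_2^\times$. By (T3), the problem becomes linear algebra over $\mathbb Z$. ∎

### 4.2 A membership criterion

Compute a set $S$ of places of $K$, of small total degree, with the following properties.

1. It contains the places that ramify in $L$. These lie among the poles of the coefficients, and the zeros of the discriminant, of a monic defining polynomial.
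2. The divisor of $c$ is supported above $S$.
3. The places of $L$ above $S$ generate a subgroup of $\mathrm{Pic}(L)$ of finite index prime to $n$. This uses Corollary 5.

Let $Z=\{W\in\mathrm{Div}(L_1):\partial W=0\}$, and let $Z_S\subset Z$ consist of the divisors supported above $S$. Define $\varphi:Z\to G$ by $\varphi(W)=[W,1]$.

If $c=\partial b$, then the part of $\operatorname{div}b$ above $S$ solves
$$\partial B=\operatorname{div}c,\qquad B\text{ supported above }S.\tag{4}$$
This is a linear system over $\mathbb Z$ of polynomial size. If it has no solution, we report that $c$ is not a coboundary. Otherwise, fix a solution $B$ and put $\gamma=[B,c]\in G$.

By (1) we have $c^n=\partial\eta c$. Together with (2), this gives
$$n\gamma=\varphi(\partial\eta B),\qquad\text{where }\partial\eta B\in Z_S.\tag{5}$$

**Lemma 9.** *The cocycle $c$ is a coboundary if and only if $\gamma\in\varphi(Z_S)$.*

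*Proof.* If $\gamma=\varphi(W)$, then $(B-W,c)=(\operatorname{div}b,\partial b)$ for some $b$, so $c$ is a coboundary.

For the converse, we first show that
$$Z=Z_S+\partial\,\mathrm{Div}(L).\tag{6}$$
Let $\Omega$ be a Galois closure of $L/K$; it is used only in proofs. Put $\Phi=\mathrm{Hom}_K(L,\Omega)$. Then $L_i$ is the ring of Galois-equivariant functions $\Phi^{i+1}\to\Omega$.

Let $v\notin S$, and let $\Gamma$ be the decomposition group of a place of $\Omega$ above $v$. Since $v$ is unramified in $\Omega$, taking valuations at that place identifies $\mathrm{Div}_v(L_i)$ with the $\Gamma$-invariant functions $\Phi^{i+1}\to\mathbb Z$.

Suppose $W\in\mathrm{Div}_v(L_1)$ satisfies $\partial W=0$. Then $W(x,y)=E(y)-E(x)$, where $E(y)=W(x_0,y)$ for a fixed $x_0\in\Phi$. For $\rho\in\Gamma$, the invariance of $W$ shows that $E(\rho x)-E(x)$ is independent of $x$. Its sum over all $x\in\Phi$ is zero, so it vanishes. Thus $E\in\mathrm{Div}_v(L)$ and $W=\partial E$. This proves (6).

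The map $\varphi\partial$ kills principal divisors of $L$, and it sends divisors above $S$ into $\varphi(Z_S)$. By (6) and property 3, the group $\varphi(Z)/\varphi(Z_S)$ has order prime to $n$.

Now suppose $c=\partial b$. Then $\gamma=\varphi(B-\operatorname{div}b)$ lies in $\varphi(Z)$. By (5), its image in $\varphi(Z)/\varphi(Z_S)$ is killed by $n$. That image is therefore zero. ∎

### 4.3 Proof of Theorem 6

**Deciding.** Compute a basis $W_1,\dots,W_r$ of $Z_S$. Lemma 7(b) gives small representatives of $\gamma$ and of the $\varphi(W_i)$.

Using the oracle, compute a positive integer $M\equiv1\pmod n$ that is divisible by the prime-to-$n$ part of $|k_2^\times|\cdot|\mathrm{Pic}^0(L_1)|$. The elements $M\gamma$ and $M\varphi(W_i)$ are $n$-primary. By Lemma 8, we can decide whether there are integers $a_i$ with
$$M\gamma=\sum a_iM\varphi(W_i),\tag{7}$$
and find them if they exist. If they do not exist, then $c$ is not a coboundary, by Lemma 9.

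**Finding the divisor of $b$.** Suppose (7) holds, and put
$$W=M\sum a_iW_i-\frac{M-1}{n}\,\partial\eta B\ \in Z_S .$$
By (5) and (7), $\varphi(W)=M\gamma-(M-1)\gamma=\gamma$. So $[B-W,c]=0$.

Applying Lemma 7(b) to $B-W$ gives a small divisor $D$ with $[D,c]=0$. Compute $b_0$ with $\operatorname{div}b_0=D$. By (3), the element $\varepsilon=c/\partial b_0$ lies in $\partial k_1^\times$.

**Correcting the constant.** The group $k_1^\times$ embeds in $k_2^\times$, so its $M$-th powers are $n$-primary. Hence $\varepsilon^M=\partial\kappa$ for some $n$-primary $\kappa\in k_1^\times$, and (T3) finds such a $\kappa$. By (1), $\varepsilon^n=\partial\eta\varepsilon$. Therefore
$$b=b_0\,\kappa\,(\eta\varepsilon)^{-(M-1)/n}$$
satisfies $\partial b=\partial b_0\cdot\varepsilon^M\varepsilon^{-(M-1)}=c$. The large power is computed in the finite ring $k_1$. Since $\operatorname{div}b=D$, the element $b$ is small. ∎

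## 5. Proof of Theorem A

### 5.1 Split algebras

The passage from algebras to cocycles below is Brauer's theory of factor sets, in the algorithmic form of [KM].

**Proposition 10.** *Let $A$ be a central simple algebra of degree $n$ over a function field $K$. One can efficiently decide whether $A\cong\mathrm{Mat}_n(K)$ and, if so, compute an isomorphism.*

*Proof.* It suffices to find an element $e$ of rank one or to show that none exists. Indeed, the action on the $n$-dimensional space $Ae$ then gives the isomorphism.

*A maximal subfield.* The discriminant of the reduced characteristic polynomial is a nonzero polynomial function on $A$, of degree $n(n-1)$. Choose $a\in A$ with random coordinates from a set of $2n^2$ small elements of $\mathbb F_q[t]$. With probability at least $1/2$, the minimal polynomial of $a$ is separable of degree $n$. Repeat until this holds.

Let $\epsilon$ be a primitive idempotent of $K[a]$. The algebra $\epsilon A\epsilon$ is Brauer equivalent to $A$, and its elements of rank one have rank one in $A$. It contains the separable maximal subfield $L=\epsilon K[a]$. Replacing $A$ by $\epsilon A\epsilon$, we may assume that $[L:K]=n$.

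*The cocycle.* Make $A$ an $L_1$-module by $(x\otimes y)\cdot w=xwy$. Let $\Omega$ and $\Phi$ be as in Lemma 9. Identify $A\otimes\Omega$ with the $\Phi\times\Phi$ matrices over $\Omega$, in such a way that $L$ is diagonal. Then $(b\cdot w)_{xy}=b(x,y)w_{xy}$ for $b\in L_1$. Hence $A$ is free of rank one over $L_1$.

Compute a generator $u$ by adding one nonzero element from the component of $A$ belonging to each factor of $L_1$. All entries $u_{xy}$ are nonzero.

Let $T=\mathrm{id}\otimes\mathrm{Tr}_{L/K}\otimes\mathrm{id}:L_2\to L_1$. Consider the following $K$-linear system for $c\in L_2$:
$$u\lambda u=T\bigl(c\,(1\otimes\lambda\otimes1)\bigr)\cdot u\qquad(\lambda\text{ in a basis of }L).$$
Over $\Omega$, it has the unique solution
$$c(x,y,z)=u_{xy}u_{yz}/u_{xz}.$$
So it has a unique solution over $K$, which we compute. The formula shows that $c$ is invertible and that $\partial c=1$. Apply Theorem 6 to $c$.

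Suppose it returns $b$ with $c=\partial b$. Then $e=b^{-1}\cdot u$ has nonzero entries satisfying $e_{xz}=e_{xy}e_{yz}$. Fixing $y$ shows that $e$ has rank one.

Conversely, suppose $A$ is split. Its simple module is one-dimensional over $L$, so $A=\mathrm{End}_K(L)$. In the basis of primitive idempotents of $L\otimes\Omega$, the operator $u_0=\mathrm{Tr}_{L/K}$ has all entries equal to $1$. So $u=b\cdot u_0$ for some $b\in L_1^\times$, and $c=\partial b$. Thus a negative answer from Theorem 6 proves that $A$ is not split. ∎

### 5.2 Arbitrary index

By (T1) and a change of variable, it suffices to treat a central simple algebra $A$ of degree $n$ over a function field $K$.

Compute a nonempty set $S$ of places of $K$ that contains:

* the poles of the structure constants and of the coordinates of $1$;
* the zeros of the determinant of the isomorphism $A\otimes A^{\mathrm{op}}\to\mathrm{End}_K(A)$, written in the bases induced by the given basis of $A$.

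At a place $v\notin S$, the given basis spans an Azumaya algebra over the valuation ring. Since the residue field is finite, $A$ splits over the completion $K_v$.

By weak approximation, find $z\in K$ with $v(z)=1$ for all $v\in S$. Put $K^{(1)}=K$, and
$$K^{(d)}=K[T]/(T^d+zT+z)\qquad(d\ge2).$$
This polynomial is Eisenstein at every $v\in S$, and its derivative is nonzero. So $K^{(d)}/K$ is a separable field extension of degree $d$, with local degree $d$ at each $v\in S$.

We claim that
$$K^{(d)}\text{ splits }A\iff\operatorname{ind}A\mid d .$$
The index divides the degree of every splitting field, which gives one direction. Conversely, suppose $\operatorname{ind}A\mid d$. Then $d$ kills every local invariant of $A$. A local extension of degree $d$ multiplies the invariant by $d$, so $A\otimes K^{(d)}$ splits at every place. By the Hasse principle for central simple algebras [Re, §§31–32], it is split.

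Apply Proposition 10 to $A\otimes K^{(d)}$ for the divisors $d$ of $n$, in increasing order. The first success occurs at $d=\operatorname{ind}A$. It gives a module $V$ of dimension $n$ over $K^{(d)}$, and hence of dimension $nd$ over $K$.

If $A\cong\mathrm{Mat}_m(\Delta)$, then the simple $A$-module has $K$-dimension $md^2=nd$. So $V$ is a simple $A$-module. Compute the division algebra $\Delta=\mathrm{End}_A(V)^{\mathrm{op}}$ by linear algebra, and select a $\Delta$-basis of $V$ from a $K$-basis. The action of $A$ in this basis is an isomorphism $A\cong\mathrm{Mat}_m(\Delta)$.

This proves the oracle statement and the bound on the output. All oracle queries have polynomial length, so Lemma 1 gives the other two time bounds. ∎

## 6. Consequences

### 6.1 Modules

**Corollary C.** *Given matrices acting on $V=\mathbb F_q(t)^r$, one can compute a composition series of the module $V$, and a decomposition of $V$ into indecomposable summands, within the bounds of Theorem A.*

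*Proof.* The unital algebra $A$ generated by the matrices has a basis of words of length at most $r^2$, which can be found greedily. Let $J=\operatorname{rad}A$. Each $J^iV$ has a basis obtained by applying products of $i\le r$ basis elements of $J$ to basis vectors of $V$. Degrees in $t$ grow linearly with the length of a product, so all these bases are small.

Theorem A gives primitive orthogonal idempotents $e_j$ of $A/J$ with sum $1$. Let $w$ run through a basis of a layer $J^iV/J^{i+1}V$. Each module $(A/J)e_jw$ is simple or zero, and together these modules span the layer. A greedy selection writes the layer as a direct sum of simple modules. This gives a composition series.

For the second task, apply Theorem A to $E=\mathrm{End}_A(V)$. It gives primitive orthogonal idempotents $\bar e_j$ of $E/\operatorname{rad}E$ with sum $1$. Let $a\in E$ lift $\sum t^j\bar e_j$. Then $\prod_j(a-t^j)$ is nilpotent. The projections onto the generalized eigenspaces of $a$ are polynomials in $a$, and they lift the $\bar e_j$. They are therefore primitive, so these eigenspaces are the required summands. ∎

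### 6.2 Proof of Theorem B

Put $R=F[X;\sigma,\delta]$. We first find a nonconstant $s\in F$ that is central in $R$.

If $\sigma=\mathrm{id}$, take $s=t^\mu$. Otherwise, choose $a\in F$ with $\sigma(a)\ne a$. The identity $\delta(ab)=\delta(ba)$ gives
$$\delta(b)\,(\sigma(a)-a)=\delta(a)\,(\sigma(b)-b),$$
so every element fixed by $\sigma$ is central. Let $s$ be a nonconstant coefficient of $\prod_{i=0}^{\mu-1}(T-\sigma^i(t))$. Such a coefficient exists because $t$ is transcendental over $\mathbb F_q$. The divisors of the $\sigma^i(t)$ all have the same height, so these functions are small. Hence $s$ is found in time $(N\mu)^{O(1)}$.

Present $F$ over $\mathbb F_q(s)$. The module $V=R/Rf$, identified with the polynomials of degree less than $\deg f$, has dimension at most $\mu\,[F:\mathbb F_q(t)]\deg f$ over $\mathbb F_q(s)$. Its $R$-submodules are the subspaces invariant under $X$ and under a basis of $F$. These operators are $\mathbb F_q(s)$-linear, and their matrices have length $(N\mu)^{O(1)}$. Apply Corollary C to them.

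Every submodule $U\subset V$ equals $Rg/Rf$ for a unique monic right divisor $g$ of $f$. If $U=0$, then $g=f$. Otherwise $g$ is the unique monic element of $U$ of degree $\deg f-\dim_FU$, and one linear system finds it.

A composition series thus gives monic polynomials $f=g_0,g_1,\dots,g_l=1$ with $Rg_{i-1}\subset Rg_i$. Solve the linear equations $g_{i-1}=f_ig_i$ for $f_i$. Then $f=f_1\cdots f_l$. Each $f_i$ is irreducible, because $R/Rf_i\cong Rg_i/Rg_{i-1}$ is simple. All the factors come from a single composition series, so there is no recursive growth in size.

Finally, let $V=\bigoplus V_j$ be a decomposition into indecomposables, and write $\bigoplus_{i\ne j}V_i=Ru_j/Rf$. Then $R/Ru_j\cong V_j$, $\bigcap Ru_j=Rf$ and $\sum\deg u_j=\deg f$. ∎

Once $s$ is available, the proof does not use the commutativity of $F$. So it also factors in $\Delta[X;\sigma,\delta]$, in time $\sqrt p\,N^{O(1)}$, for any finite-dimensional division algebra $\Delta$ over $\mathbb F_q(s)$ with $\mathbb F_q(s)$-linear $\sigma$ and $\delta$.

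### 6.3 The dependence on $\mu$ is necessary

**Proposition 11.** *Let $\lambda\in\mathbb F_q^\times$ have order $\mu\ge3$. Put $\sigma(t)=\lambda t$ and $e=\lfloor(\mu-1)/2\rfloor$. Then*
$$f=X^2+(t-1)X-\lambda^et\in\mathbb F_q(t)[X;\sigma]$$
*is reducible. For every right factor $X-r$ of $f$, the denominator of $r$ has degree at least $e$.*

*Proof.* Let $X$ act on $\mathbb F_q(t)$ as $\sigma$. Then
$$f(t^j)=(\lambda^{2j}-\lambda^j)t^j+(\lambda^j-\lambda^e)t^{j+1}.$$
So $f$ maps the span of $1,\dots,t^e$ into the span of $t,\dots,t^e$. It therefore kills some $y_0\ne0$, and $X-\sigma(y_0)/y_0$ is a right factor.

Any right factor $X-r$ satisfies $r\,(\sigma(r)+t-1)=\lambda^et$. Let $y$ be the prime-to-$t$ part of the denominator of $r$. The equation shows that the prime-to-$t$ part of the numerator of $r$ is $\sigma(y)$, up to a constant. So $r=ct^j\sigma(y)/y$ for some $c\in\mathbb F_q^\times$ and $j\in\mathbb Z$.

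Comparing lowest-order terms at $t=0$ gives $(j,c)=(0,1)$ or $(j,c)=(1,-\lambda^e)$. Comparing leading terms at infinity then gives $\deg y\equiv e$ or $\deg y\equiv-e-1\pmod\mu$, respectively. In both cases $\deg y\ge e$. ∎

For $q=2^a$ and $\mu=q-1$, the input has length $O(a)$, while every factorization into irreducibles has length exponential in $a$.

### 6.4 Two further corollaries

**Corollary D.** *Let $L/K$ be a cyclic extension of function fields with a given generator $\rho$ of its Galois group, and let $a\in K^\times$. Within the bounds of Theorem A, one can decide whether $N_{L/K}(x)=a$ is solvable, and find a solution if it is.*

*Proof.* Let $n=[L:K]$, and form the cyclic algebra $\bigoplus_{i<n}Lu^i$ with $u^n=a$ and $u\lambda=\rho(\lambda)u$. It splits exactly when $a$ is a norm. In that case Proposition 10 gives a module $Lw$ of dimension one over $L$. Write $uw=xw$ with $x\in L$. Then $aw=u^nw=N_{L/K}(x)w$. ∎

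**Corollary E.** *For every central simple algebra $A$ over $\mathbb F_q(t)$, an isomorphism $A\cong\mathrm{Mat}_m(\Delta)$ with $\Delta$ a division algebra can be found in randomized time $N^{O(1)}$, uniformly in $p$.*

*Proof.* Let $n$ be the degree of $A$, and let $S$ be as in §5.2. If $p\le\max(n,|S|)$, use Theorem A. Otherwise $n$ is prime to $q$, and one of the $q+1$ rational places lies outside $S$. Then [GKLN, Theorem 18], recalled in §1, applies. ∎
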